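\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\El}{(\mathscr{E}_{\lambda})}
\newcommand{\Pl}{(\mathscr{P}_{\lambda})}

\begin{document}

\title[An indefinite Minkowski-curvature equation via Schauder's theorem]
{Positive periodic solutions to an indefinite Minkowski-curvature equation
via Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Boscaggin and Feltrin on the equation
\begin{equation*}
\Biggl(\frac{u'}{\sqrt{1-(u')^{2}}}\Biggr)'+\lambda a(t)g(u)=0,
\end{equation*}
where $a(t)$ is a sign-changing $T$-periodic weight with negative mean and
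$g(u)$ is superlinear at zero: there are two positive $T$-periodic solutions
when $\lambda$ is large, and none when $\lambda$ is small. We keep the original
hypotheses and the original localization of the solutions. No degree theory or
critical point theory is used. Schauder's theorem gives an intermediate value
principle for the quantity $\int_{0}^{T}a(t)g(u)\,dt$, and two elementary
estimates show that this quantity is negative, positive and again negative as
the maximum of $u$ grows. One of the two estimates also gives the non-existence
result.
\end{abstract}

\maketitle

\section{Introduction}\label{section-1}

This note is concerned with positive $T$-periodic solutions of
\begin{equation*}
(\varphi(u'))'+\lambda a(t)g(u)=0,
\qquad \varphi(\xi):=\frac{\xi}{\sqrt{1-\xi^{2}}},
\leqno{\El}
\end{equation*}
where $\lambda>0$, the weight $a(t)$ is $T$-periodic, and $g(u)$ vanishes at
$u=0$ and is positive for $u>0$. The differential operator is the mean
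curvature operator of the Minkowski plane. Integration over a period shows that
every $T$-periodic solution annihilates the functional
\begin{equation}\label{def-mu}
\mu(u):=\int_{0}^{T}a(t)g(u(t))\,dt,
\end{equation}
so a non-trivial weight must change sign if positive solutions are to exist.

For the semilinear equation $u''+\lambda a(t)g(u)=0$ with $\int_{0}^{T}a<0$,
positive periodic solutions were obtained in \cite{BoFeZa-16,FeZa-15}, and
their number depends on the growth of $g(u)$ at infinity. Boscaggin and Feltrin
\cite{BoFe-per} discovered that $\El$ has a pair of solutions for superlinear
and sublinear growth alike. For the model nonlinearities
\begin{equation}\label{eq-model}
g(u)=u^{p}\quad\text{and}\quad g(u)=\frac{u^{p}}{1+u^{p-q}},
\qquad 0\leq q\leq 1<p,
\end{equation}
their result is the following.

\begin{theorem}\label{th-intro}
Let $g(u)$ be one of the functions in \eqref{eq-model}. Suppose that $a(t)$ is
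continuous and $T$-periodic, changes sign, has finitely many zeros in a period,
and has negative mean. Then there are constants $0<\lambda_{*}\leq\lambda^{*}$
such that $\El$ has no positive $T$-periodic solution if
$0<\lambda<\lambda_{*}$, and at least two if $\lambda>\lambda^{*}$.
\end{theorem}

The general form of the result, \cite[Theorems~3.1 and~3.2]{BoFe-per}, allows
integrable weights and, in the existence part, merely continuous
nonlinearities. Our purpose is to prove this general form by a simpler method.
The later parts of \cite{BoFe-per}, on the limit $\lambda\to+\infty$ and on
subharmonics, take these $T$-periodic solutions as their starting point and are
not treated here.

The proof in \cite{BoFe-per} computes the coincidence degree of a planar system
on three unbounded sets. It needs the degree for locally compact maps, a
continuation theorem adapted from \cite{FeZa-17}, two homotopies, and five
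lemmas of a priori estimates. Subsequent work on related problems also relies
on a degree or on a minimax principle. The radial Neumann problem is treated by
the Leray--Schauder degree in \cite{BoFe-rad}, and superlinear planar systems
by the coincidence degree in \cite{FeSaZa-23}. Ziegele \cite{Zi-26} recently
obtained two Neumann solutions in convex domains from Szulkin's non-smooth
critical point theory, for bounded weights and $\mathcal{C}^{1}$ nonlinearities
of power growth.

We argue instead as one would for a scalar equation. Let
$w:=a^{+}/\int_{0}^{T}a^{+}$, where $a^{+}:=\max\{a,0\}$, and consider the
projected equation
\begin{equation*}
(\varphi(u'))'+\lambda a(t)g(u)=\lambda\mu(u)w(t).
\leqno{\Pl}
\end{equation*}
The $T$-periodic solutions of $\El$ are exactly those of $\Pl$ with $\mu(u)=0$.
We sort the solutions of $\Pl$ by their height $\max u$ and prove three facts.
\begin{itemize}[leftmargin=20pt]
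\item If $\mu$ has opposite signs at two heights, then it vanishes at some
solution of intermediate height (Lemma~\ref{lem-ivp}).
\item At a fixed height $\rho^{*}$ and for $\lambda$ large, $\mu>0$, because
the solution is concave where $a\geq0$ (Lemma~\ref{lem-rho}).
\item At small and at large heights, $\mu<0$, because $g(u(t))$ is almost
constant relative to its maximum (Lemmas~\ref{lem-osc} and~\ref{lem-ends}).
\end{itemize}
Two solutions follow. When $\lambda$ is small, the reason behind the third fact
applies at every height, and there are no positive solutions.

Several ingredients are borrowed. Solving a projected equation and then looking
for a change of sign is classical at resonance, see \cite{AmAmMa-78}. The use
of Schauder's theorem with an additional scalar correction goes back to Lazer
\cite{La-68}, and Kwong \cite{Kw-08} showed that both the compressive and the
expansive form of Krasnosel'ski\u{\i}'s theorem follow from Schauder's. The
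periodic operator $(\varphi(u'))'$ is inverted as in \cite{BeMa-07,MaMa-98}.
The concavity estimate in Lemma~\ref{lem-rho} is that of
\cite[Lemma~3.1]{BoFe-per}, and the use of regular oscillation to compare
$g(u(t))$ with a constant comes from \cite{BoFe-per,FeZa-15}; both are proved
again below. The contribution of this note lies in two choices. Projecting
along $a^{+}$ and using the maximum as the scalar unknown removes the degree
and the homotopies. Measuring $u'$ against $\max_{t}g(u(t))$ gives a single
estimate which replaces the separate rescaling and Riccati arguments of
\cite[Lemmas~3.2--3.5 and Theorem~3.2]{BoFe-per}.

\medskip

The note is organized as follows. Section~\ref{section-2} contains the
intermediate value principle. In Section~\ref{section-3} we state the general
theorems, determine the sign of $\mu$, and conclude. Appendix~\ref{appendix-A}
contains the standard verification that the solutions are positive.

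\subsection{Hypotheses and notation}\label{section-1.1}

Let $\R^{+}:=\mathopen{[}0,+\infty\mathclose{[}$. Throughout, $a\colon\R\to\R$
is locally integrable and $T$-periodic, $g\colon\R^{+}\to\R^{+}$ is continuous,
and the following three \emph{standing assumptions} hold. The labels are those
of \cite{BoFe-per}.
\begin{itemize}[leftmargin=36pt,labelsep=12pt,itemsep=3pt]
\item[$(g_{*})$] $g(0)=0$, and $g(u)>0$ when $u>0$.
\item[$(a_{\#})$] $\int_{0}^{T}a(t)\,dt<0$.
\item[$(a_{*})$] There is a finite non-empty family of pairwise disjoint closed
intervals $I^{+}_{i}=[\sigma_{i},\tau_{i}]$ of $\R/T\mathbb{Z}$ such that
$a\geq0$ a.e.\ and $a\not\equiv0$ on each of them, and $a\leq0$ a.e.\ outside
their union.
\end{itemize}
For existence we shall require one of two conditions at zero,
\begin{itemize}[leftmargin=36pt,labelsep=12pt,itemsep=3pt]
\item[$(g_{0})$] $g(u)/u\to0$ as $u\to0^{+}$, and $g(\omega u)/g(u)\to1$ as
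$(u,\omega)\to(0^{+},1)$;
\item[$(g_{0}')$] $g$ is of class $\mathcal{C}^{1}$ on some interval
$\mathopen{[}0,\varepsilon\mathclose{[}$, and $g'(0)=0$;
\end{itemize}
and one of two conditions at infinity,
\begin{itemize}[leftmargin=36pt,labelsep=12pt,itemsep=3pt]
\item[$(g_{\infty})$] $g(\omega u)/g(u)\to1$ as $(u,\omega)\to(+\infty,1)$;
\item[$(g_{\infty}')$] $g$ is of class $\mathcal{C}^{1}$ for large $u$, and
$g'(u)/g(u)\to0$ as $u\to+\infty$.
\end{itemize}

We extend $g$ continuously by setting $g(u):=0$ for $u<0$. A solution of $\El$
or $\Pl$ is a function $u\in\mathcal{C}^{1}(\R)$ with $|u'|<1$ such that
$\varphi(u')$ is locally absolutely continuous and the equation holds a.e. We
write $\mathcal{C}_{T}$ for the space of continuous $T$-periodic functions with
the norm $\|\cdot\|_{\infty}$, and we set
\begin{equation*}
\osc v:=\max v-\min v,\qquad A:=\int_{0}^{T}|a(t)|\,dt,\qquad
\theta:=-\frac{1}{A}\int_{0}^{T}a(t)\,dt>0.
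\end{equation*}
Note that $\varphi$ is an odd increasing homeomorphism of
$\mathopen{]}-1,1\mathclose{[}$ onto $\R$, with $|\xi|\leq|\varphi(\xi)|$. Note
also that $w\geq0$, $\int_{0}^{T}w=1$, and $w=0$ a.e.\ outside the intervals
$I^{+}_{i}$.

\section{The fixed point setting}\label{section-2}

Our only topological tool is Schauder's theorem \cite[Theorem~11.1]{GiTr-01}:
\emph{a continuous map of a non-empty compact convex subset of a Banach space
into itself has a fixed point.}

\begin{lemma}\label{lem-ivp}
Let $\lambda>0$, $0<c<d$ and $\nu\in\{-1,1\}$. Suppose that every $T$-periodic
solution $u$ of $\Pl$ satisfies
\begin{equation}\label{eq-signs}
\nu\mu(u)>0\ \text{ if }\max u=c,\qquad
\nu\mu(u)<0\ \text{ if }\max u=d.
\end{equation}
Then $\El$ has a $T$-periodic solution with $c<\max u<d$.
\end{lemma}

\begin{proof}
Let $K$ be the set of $1$-Lipschitz functions $u\in\mathcal{C}_{T}$ with
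$\|u\|_{\infty}\leq d+T$. It is convex, and it is compact by the
Ascoli--Arzel\`{a} theorem. For $u\in K$, the function
\begin{equation*}
H_{u}(t):=\lambda\int_{0}^{t}\bigl(\mu(u)w(s)-a(s)g(u(s))\bigr)\,ds
\end{equation*}
belongs to $\mathcal{C}_{T}$, by \eqref{def-mu}, and depends continuously on
$u$. The map $\kappa\mapsto\int_{0}^{T}\varphi^{-1}(\kappa+H_{u})$ is
continuous, strictly increasing and changes sign, so it has a unique zero
$\kappa_{u}$. Monotonicity also gives
$|\kappa_{u}-\kappa_{v}|\leq\|H_{u}-H_{v}\|_{\infty}$. Hence
\begin{equation*}
V_{u}(t):=\int_{0}^{t}\varphi^{-1}\bigl(\kappa_{u}+H_{u}(s)\bigr)\,ds
\end{equation*}
is $T$-periodic, $1$-Lipschitz, and depends continuously on $u$. Let
$\Pi\colon\R\to[c,d]$ be the nearest point projection, and define
\begin{equation*}
\Phi(u):=V_{u}-\max V_{u}+\Pi\bigl(\max u+\nu\mu(u)\bigr).
\end{equation*}
The function $\Phi(u)$ is $1$-Lipschitz and has its maximum in $[c,d]$, so
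$\Phi$ maps $K$ continuously into itself.

Let $u$ be a fixed point of $\Phi$. Then $\varphi(u')=\kappa_{u}+H_{u}$, so $u$
solves $\Pl$, and $M:=\max u$ satisfies $M=\Pi(M+\nu\mu(u))$. This identity
forces $M=d$ if $\nu\mu(u)>0$, and $M=c$ if $\nu\mu(u)<0$. Both cases are
excluded by \eqref{eq-signs}. Thus $\mu(u)=0$ and $u$ solves $\El$. Finally,
$M\neq c,d$ because the inequalities in \eqref{eq-signs} are strict.
\end{proof}

\section{Existence and non-existence of $T$-periodic solutions}\label{section-3}

We now state the general results, under the standing assumptions $(g_{*})$,
$(a_{\#})$ and $(a_{*})$. The first two are Theorems~3.1 and~3.2 of
\cite{BoFe-per}.

\begin{theorem}\label{th-ex}
Assume $(g_{0})$ or $(g_{0}')$, and assume $(g_{\infty})$ or $(g_{\infty}')$.
Then there are $\rho^{*}>0$ and $\lambda^{*}>0$ such that, for each
$\lambda>\lambda^{*}$, equation $\El$ has positive $T$-periodic solutions
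$u_{s}$ and $u_{\ell}$ with
\begin{equation*}
\|u_{s}\|_{\infty}<\rho^{*}<\|u_{\ell}\|_{\infty}.
\end{equation*}
\end{theorem}

\begin{theorem}\label{th-nex}
Assume that $g\in\mathcal{C}^{1}(\R^{+})$ and that, for some
$\eta\in\mathopen{[}0,1\mathclose{[}$,
\begin{equation*}
\limsup_{u\to+\infty}\frac{|g'(u)|}{g(u)^{\eta}}<+\infty.
\leqno{(g_{\infty}'')}
\end{equation*}
Then there is $\lambda_{*}>0$ such that $\El$ has no positive $T$-periodic
solution when $0<\lambda<\lambda_{*}$.
\end{theorem}

The two solutions are found independently, so the proof also gives the
one-sided versions \cite[Theorems~3.3 and~3.4]{BoFe-per}.

\begin{theorem}\label{th-one}
There are $\rho^{*}>0$ and $\lambda^{*}>0$ such that the following hold for
each $\lambda>\lambda^{*}$.
\begin{itemize}[leftmargin=26pt]
\item[$(i)$] Under $(g_{0})$ or $(g_{0}')$, equation $\El$ has a positive
$T$-periodic solution with $\|u\|_{\infty}<\rho^{*}$.
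\item[$(ii)$] Under $(g_{\infty})$ or $(g_{\infty}')$, if $g(u)/u$ is bounded
as $u\to0^{+}$, equation $\El$ has a positive $T$-periodic solution with
$\|u\|_{\infty}>\rho^{*}$.
\end{itemize}
\end{theorem}

\subsection{Technical lemmas}\label{section-3.1}

We begin with the intermediate height. By $(a_{*})$, we can fix $\delta>0$ such
that each $J_{i}:=[\sigma_{i}+\delta,\tau_{i}-\delta]$ is an interval with
$\int_{J_{i}}a>0$. Set
\begin{equation}\label{eq-constants}
\rho^{*}:=\frac{\delta}{2},\qquad
\gamma:=\min_{[\delta\rho^{*}/T,\,\rho^{*}]}g>0,\qquad
\lambda^{*}:=\frac{2\varphi(1/2)}{\gamma\min_{i}\int_{J_{i}}a}.
\end{equation}

\begin{lemma}\label{lem-rho}
If $\lambda>\lambda^{*}$, every $T$-periodic solution of $\Pl$ with
$\max u=\rho^{*}$ satisfies $\mu(u)>0$.
\end{lemma}

\begin{proof}
Suppose that $\mu(u)\leq0$. Then $u\geq0$ by Lemma~\ref{lem-pos}. The equation
shows that $u$ is concave on each $I^{+}_{i}$ and convex on each complementary
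interval, where $w=0$. Hence $u$ attains the value $\rho^{*}$ in some
$I^{+}_{i}$. Since $u$ is concave with $0\leq u\leq\rho^{*}$ on this interval,
whose length is at most $T$, we have
\begin{equation*}
u\geq\frac{\delta\rho^{*}}{T}\quad\text{and}\quad
|u'|\leq\frac{\rho^{*}}{\delta}=\frac12\qquad\text{on }J_{i}.
\end{equation*}
Integrating $\Pl$ over $J_{i}$, we get
\begin{equation*}
\lambda\gamma\int_{J_{i}}a\leq\lambda\int_{J_{i}}\bigl(a\,g(u)-\mu(u)w\bigr)
=\varphi(u'(\sigma_{i}+\delta))-\varphi(u'(\tau_{i}-\delta))\leq2\varphi(1/2),
\end{equation*}
which contradicts $\lambda>\lambda^{*}$.
\end{proof}

The opposite sign will always come from the next estimate.

\begin{lemma}\label{lem-osc}
Let $\lambda>0$, let $u$ be a $T$-periodic solution of $\Pl$ with $\max u>0$,
and put $G:=\max_{t}g(u(t))>0$. Then
\begin{equation}\label{eq-slope}
|u'|\leq\min\{1,\,2\lambda AG\}.
\end{equation}
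Moreover, if $\osc g(u)<\theta G$, then $\mu(u)<0$.
\end{lemma}

\begin{proof}
Since $|\mu(u)|\leq AG$, integrating $\Pl$ from a zero of $u'$ gives
$|u'|\leq|\varphi(u')|\leq2\lambda AG$. For the second assertion, write
\begin{equation*}
\mu(u)=G\int_{0}^{T}a+\int_{0}^{T}a\,\bigl(g(u)-G\bigr)
\leq A\bigl(\osc g(u)-\theta G\bigr).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem-ends}
Fix $\lambda>0$.
\begin{itemize}[leftmargin=26pt]
\item[$(i)$] Under $(g_{0})$ or $(g_{0}')$, there is
$r\in\mathopen{]}0,\rho^{*}\mathclose{[}$ such that $\mu(u)<0$ for every
$T$-periodic solution of $\Pl$ with $\max u=r$.
\item[$(ii)$] Under $(g_{\infty})$ or $(g_{\infty}')$, there is $R>\rho^{*}$
such that $\mu(u)<0$ for every $T$-periodic solution of $\Pl$ with $\max u=R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be a $T$-periodic solution of $\Pl$ with $M:=\max u>0$. By
Lemma~\ref{lem-osc}, it suffices to show that $\osc g(u)/G\to0$, uniformly in
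$u$, as $M\to0^{+}$ in case $(i)$ and as $M\to+\infty$ in case $(ii)$. Let $s$
be a value taken by $u$ such that $g(s)=G$. Then $0<s\leq M$ and $s\geq M-T$,
and \eqref{eq-slope} yields
\begin{equation}\label{eq-ratio}
\biggl|\frac{u(t)}{s}-1\biggr|\leq
T\min\biggl\{\frac{1}{s},\,2\lambda A\frac{g(s)}{s}\biggr\},
\qquad\text{for all }t.
\end{equation}
Under $(g_{0})$ or $(g_{\infty})$, the right-hand side tends to zero in the
corresponding limit. The same hypothesis then gives $g(u(t))/g(s)\to1$
uniformly, as required.

Under $(g_{0}')$, the extended function $g$ is of class $\mathcal{C}^{1}$ on
$\mathopen{]}-\infty,\varepsilon\mathclose{[}$. Under $(g_{\infty}')$, recall
that $u\geq M-T$. In these two cases we use $\osc g(u)\leq T\max|g'(u)u'|$ and
\eqref{eq-slope} to obtain, respectively,
\begin{equation*}
\frac{\osc g(u)}{G}\leq2\lambda AT\max_{[0,M]}|g'|
\qquad\text{and}\qquad
\frac{\osc g(u)}{G}\leq T\sup_{x\geq M-T}\frac{|g'(x)|}{g(x)}.
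\end{equation*}
The first bound tends to zero as $M\to0^{+}$, and the second as $M\to+\infty$.
\end{proof}

\subsection{Proofs of the theorems}\label{section-3.2}

\begin{proof}[Proof of Theorems~\ref{th-ex} and~\ref{th-one}]
Take $\rho^{*}$ and $\lambda^{*}$ from \eqref{eq-constants}, and let
$\lambda>\lambda^{*}$. By Lemmas~\ref{lem-rho} and~\ref{lem-ends}, we may apply
Lemma~\ref{lem-ivp} with $(c,d,\nu)=(r,\rho^{*},-1)$ under either condition at
zero, and with $(c,d,\nu)=(\rho^{*},R,1)$ under either condition at infinity.
This gives $T$-periodic solutions of $\El$ with, respectively,
\begin{equation*}
r<\max u_{s}<\rho^{*}\qquad\text{and}\qquad\rho^{*}<\max u_{\ell}<R.
\end{equation*}
In all the cases considered, $g(u)/u$ is bounded as $u\to0^{+}$, so these
solutions are positive by Lemma~\ref{lem-pos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-nex}]
By hypothesis, $|g'|\leq C(1+g^{\eta})$ on $\R^{+}$ for some constant $C$. A
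positive $T$-periodic solution $u$ of $\El$ has $\mu(u)=0$ and solves $\Pl$. By
\eqref{eq-slope}, $|u'|$ is bounded both by $2\lambda AG$ and by
$(2\lambda AG)^{1-\eta}$. Therefore
\begin{equation*}
\osc g(u)\leq CT(1+G^{\eta})\|u'\|_{\infty}
\leq CT\bigl(2\lambda A+(2\lambda A)^{1-\eta}\bigr)G.
\end{equation*}
For $\lambda$ below a constant $\lambda_{*}>0$ independent of $u$, the
right-hand side is less than $\theta G$. Lemma~\ref{lem-osc} then gives
$\mu(u)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-intro}]
Condition $(a_{*})$ holds with the non-degenerate components of $\{a\geq0\}$ as
the intervals $I^{+}_{i}$. Both functions in \eqref{eq-model} satisfy
$0<g(u)\leq u^{p}$ and $0\leq g'(u)\leq p\,g(u)/u$ for $u>0$. Hence
$g'\leq pu^{p-1}$, $g'/g\leq p/u$ and $g'\leq p\,g^{1-1/p}$, which give
$(g_{0}')$, $(g_{\infty}')$ and $(g_{\infty}'')$. Theorems~\ref{th-ex}
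and~\ref{th-nex} apply, and their conclusions force
$\lambda_{*}\leq\lambda^{*}$.
\end{proof}

\begin{remark}\label{rem-phi}
The extension to other operators in \cite[Remark~3.2]{BoFe-per} is also
covered. Let $\varphi$ be an increasing homeomorphism of a bounded open
interval $I\ni0$ onto $\R$, with $\varphi(0)=0$ and
$\liminf_{\xi\to0}\varphi(\xi)/\xi>0$. Then
$|\varphi^{-1}(y)|\leq L\min\{1,|y|\}$ for some $L>0$, and only constants
change in the proofs. The bounds on $|u'|$ in Lemmas~\ref{lem-ivp},
\ref{lem-osc} and~\ref{lem-pos} acquire the factor $L$. In
\eqref{eq-constants} one takes $\rho^{*}=\xi_{0}\delta$, where $\xi_{0}>0$ and
$\pm\xi_{0}\in I$, and replaces $2\varphi(1/2)$ by
$\varphi(\xi_{0})-\varphi(-\xi_{0})$.
$\hfill\lhd$
\end{remark}

\appendix

\section{A maximum principle}\label{appendix-A}

\begin{lemma}\label{lem-pos}
Let $\lambda>0$ and let $u$ be a $T$-periodic solution of $\Pl$ with
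$\max u>0$. If $\mu(u)\leq0$, then $u\geq0$. If $\mu(u)=0$ and $g(x)/x$ is
bounded as $x\to0^{+}$, then $u>0$.
\end{lemma}

\begin{proof}
A component of $\{u<0\}$ would be a bounded interval with $u=0$ at its
endpoints. On it $(\varphi(u'))'=\lambda\mu(u)w\leq0$, so $u$ would be concave
and hence non-negative there, which is absurd.

Under the further hypotheses, $g(u(t))\leq Cu(t)$ for some $C$ and all $t$. If
$u(t_{0})=0$, then $u'(t_{0})=0$, and $y:=u+|\varphi(u')|$ satisfies
\begin{equation*}
y(t)\leq\int_{t_{0}}^{t}\bigl(1+\lambda C|a(s)|\bigr)y(s)\,ds,
\qquad\text{for }t\geq t_{0}.
\end{equation*}
Gronwall's lemma and periodicity give $u\equiv0$, contrary to $\max u>0$.
\end{proof}

\end{document}
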